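# Uncertainty conservation for the von Neumann entropy

Claude

*Autonomous unpublished manuscript*

**Over a complete set of mutually unbiased bases, quadratic measures of uncertainty add up to a quantity fixed by the state, even when the observer holds a quantum memory [Wang et al., arXiv:1711.01384]. We determine how much of this conservation law survives for the von Neumann entropy. The information revealed by the $d+1$ measurements never falls short of the information in the state by more than $1.89$ bits in total, whatever the dimensions. Up to this constant, the attainable pairs of conditional entropy and total uncertainty fill an explicit triangle. Without memory we find the optimal constant, $\log_2 e$ bits, which gives a Shannon counterpart of the Brukner–Zeilinger sum rule. We also give a basis-independent formula for the mean uncertainty with memory that is accurate to one bit, and show that this accuracy is optimal.**

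## INTRODUCTION

Uncertainty relations limit how well the outcomes of incompatible measurements can be predicted. Suppose a $d$-dimensional system $A$ is measured and the observer holds a memory $B$. For two mutually unbiased bases (MUBs) $\theta$ and $\tau$, Berta et al. [1] proved

$$S(\theta|B)+S(\tau|B)\ge \ln d+S(A|B), \tag{1}$$

where $S(\cdot|B)$ is the conditional von Neumann entropy. We use natural logarithms throughout.

For a complete set of $d+1$ MUBs, inequalities can become equalities. Ivanović [2] and Brukner and Zeilinger [3] showed that a quadratic information measure, summed over the set, depends only on the purity of the state. Wang et al. [4] included a memory and obtained a conservation relation for conditional linear entropies. It is equivalent to

$$\sum_{\theta=1}^{d+1}\mathrm{Tr}(\rho_{\theta B}-\sigma)^2=\mathrm{Tr}(\rho_{AB}-\sigma)^2,\qquad \sigma=\frac{\mathbb 1_A}{d}\otimes\rho_B, \tag{2}$$

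where $\rho_{\theta B}$ is the state after measurement $\theta$. Berta, Coles and Wehner [5] had found a related equality for the collision entropy, later extended to mutually unbiased measurements [6].

These equalities are all quadratic, whereas asymptotic rates of communication and randomness extraction are governed by the von Neumann entropy. That entropy obeys no exact sum rule of this kind, a fact at the centre of the debate in Refs. [7,8].

Less is known about approximate rules. Without memory, Sánchez-Ruiz [9] bounded the entropy sum on both sides in terms of the purity. Zhang et al. [10] recently adapted these bounds to quantum memories by subtracting the Holevo quantities of the $d+1$ measurements. Their upper bound therefore involves the measured states, and it reduces to an identity when $\rho_A$ is maximally mixed. The certainty relation with memory in Ref. [5] concerns min-entropies.

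In this article we prove conservation laws for the von Neumann entropy whose errors are universal constants. The bounds depend only on the state before measurement.

## RESULTS

### Theory

Let $\rho=\rho_{AB}$ be a state with $d\ge2$ and with $B$ of any finite dimension. We restrict $B$ to the support of $\rho_B$. Fix a complete set of MUBs $\{|i_\theta\rangle\}$ and put

$$\rho_{\theta B}=\sum_{i=1}^d |i_\theta\rangle\langle i_\theta|\otimes\langle i_\theta|\rho|i_\theta\rangle,\qquad S(\theta|B)=S(\rho_{\theta B})-S(\rho_B).$$

Write $s=S(A|B)$, and let $U=\sum_\theta S(\theta|B)$ be the total uncertainty. The information in the state and the information revealed by measurement $\theta$ are the relative entropies

$$I=D(\rho\|\sigma)=\ln d-s,\qquad I_\theta=D(\rho_{\theta B}\|\sigma)=\ln d-S(\theta|B).$$

The literal analogue of (2) would be $\sum_\theta I_\theta=I$. This holds when $\rho$ is block diagonal in one of the bases, but in general it fails in both directions. Our main result bounds the loss of information by a constant. All proofs are in the Supplementary Materials, except for attainability and optimality, which are treated in the next subsection.

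**Theorem 1.** *Let $C=2-\ln2$, which is less than $1.89$ bits. For every state and every complete set of MUBs,*

$$\sum_{\theta=1}^{d+1}I_\theta\ \ge\ I-C, \tag{3}$$

*and*

$$\frac{d+1}{2}(\ln d+s)\ \le\ U\ \le\ d\ln d+\min\{s,\,ds\}+C. \tag{4}$$

*Conversely, every pair $(s,U)$ satisfying (4) with $C=0$ is attained. No constant below $1$ can replace $C$ in (3) or (4) for all $d$. If $\rho$ commutes with $\mathbb 1_A\otimes\rho_B$, then (3) holds with the optimal constant $1$.*

The lower bound in (4) is known, since it is the average of (1) over pairs of bases. The new content is the upper bound. It fixes the largest total uncertainty at each value of $s$ to within two bits, although $U$ can be of order $d\ln d$. Bounding each term separately by $\ln d+\min\{0,s\}$ leaves an error of $\ln d-|s|$ in place of $C$.

When $\rho_A$ is maximally mixed, $I$ is the mutual information $I(A{:}B)$, and $I_\theta$ is the Holevo quantity $\chi_\theta$ of the ensemble that Alice's measurement prepares for Bob. Then (3) reads

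$$\sum_\theta\chi_\theta\ge I(A{:}B)-C.$$

So, however Bob prepares such a state, he cannot hide two bits of correlation from the combined tally of Alice's $d+1$ settings.

Without a quantum memory we can say more.

**Theorem 2.** *If $B$ is trivial or classical, then*

$$\sum_{\theta=1}^{d+1}I_\theta\ \ge\ \psi(I):=\frac{I}{1-e^{-I}}-1\ \ge\ \max\Big\{\frac I2,\ I-1\Big\}, \tag{5}$$

*with $\psi(0)=0$. Both the factor $1/2$ and the offset $1$ are optimal among constants independent of $d$.*

Bounds based on purity, such as those of Ref. [9], are accurate for pure states but cannot reproduce (5). For a state maximally mixed on $r=\lceil\sqrt d\rceil$ dimensions, (5) guarantees about $\frac12\ln d-1$. The state $\epsilon|1_1\rangle\langle1_1|+(1-\epsilon)\mathbb 1/d$ has the same purity for some $\epsilon\le r^{-1/2}$, and it has $\sum_\theta I_\theta=I\le\epsilon\ln d$. At this purity, therefore, no bound that uses purity alone can guarantee more than $o(1)$.

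Theorem 1 shows that $s$ alone does not fix the mean uncertainty $U/(d+1)$. A different invariant fixes it to one bit. Define

$$Q(\rho)=\ln(d+1)-\mathrm{Tr}\big[\rho\ln(\rho+\mathbb 1_A\otimes\rho_B)\big]-S(\rho_B).$$

This quantity is unchanged by local unitaries.

**Theorem 3.** *For every state and every complete set of MUBs,*

$$Q(\rho)\ \le\ \frac{U}{d+1}\ \le\ \max_\tau S(\tau|B)\ \le\ Q(\rho)+\ln\frac{2d}{d+1}, \tag{6}$$

*where $\tau$ runs over all orthonormal bases of $A$. The first and last inequalities are each attained. No function of the spectra of $\rho_{AB}$ and $\rho_B$ confines $U/(d+1)$, for all $d$, to an interval of fixed length less than $\ln2$.*

For a pure state without memory, $Q=\ln\frac{d+1}2$ is the bound of Refs. [2,9]. With memory, $Q$ is never smaller than the bound on $U/(d+1)$ implied by the collision equality of Ref. [5]:

$$Q(\rho)\ge\ln\frac{d+1}{1+q},\qquad q=\mathrm{Tr}\big[\rho\,\rho_B^{-1/2}\rho\,\rho_B^{-1/2}\big]. \tag{7}$$

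The gain can be unbounded. Let Bob prepare a maximally entangled state or a pure product state with equal probability, and keep a record of his choice. Then $Q=\frac12\ln\frac{d+1}2$. By comparison, (1) gives $\frac14\ln d$, and the right side of (7) is below $\ln2$.

Operationally, $S(\tau|B)$ is the rate at which randomness secret from $B$ can be extracted from many copies [11]. By (6), a publicly chosen random MUB comes within one bit per copy of the best basis tailored to the state.

The existence of a complete set is not essential. Inequalities (3), (5), (6) and the upper bound in (4) hold for any bases forming a weighted projective 2-design, with sums weighted and the weights normalized to total $d+1$. Such families exist in every dimension [12].

### Exactly solvable states

Limits $d\to\infty$ below run over prime powers, and the complete set is arbitrary. We use the function $\varphi(x)=(1+x)\ln(1+x)-x$, which satisfies $\varphi(x)\le x^2$. For trivial $B$ and outcome probabilities $p_{i\theta}$,

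$$I_\theta=\frac1d\sum_i\varphi(f_{i\theta}),\qquad f_{i\theta}=d\,p_{i\theta}-1.$$

*The triangle.* A maximally entangled state, a basis vector $|1_1\rangle$, and the state $\mathbb 1/d$ give

$$(s,U)=(-\ln d,\,0),\quad(0,\,d\ln d),\quad(\ln d,\,(d+1)\ln d).$$

These are the vertices of the region (4) with $C=0$. If the three states are mixed and the choice is recorded in $B$, both $s$ and $U$ are averaged. The whole triangle is thus attained.

*The offset $1$.* Take $B$ trivial and $\rho=\frac1n\sum_{\theta=1}^n|1_\theta\rangle\langle1_\theta|$ with $n=\lceil\sqrt d\rceil$. Then $0\le s\le\ln n$, so $I\ge\ln(d/n)$. Measurements with $\theta>n$ have uniform outcomes. For $\theta\le n$ we have $f_{1\theta}=(d-1)/n$, and $f_{i\theta}=-1/n$ for $i>1$. Hence $\sum_\theta I_\theta\le\frac nd\varphi(d/n)+\frac1n$, and

$$I-\sum_\theta I_\theta\ \ge\ 1-\frac1n-\ln\Big(1+\frac nd\Big)-\frac nd\ln\Big(1+\frac dn\Big)\ \longrightarrow\ 1 .$$

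Since $s\ge0$, the left side also equals $U-d\ln d-\min\{s,ds\}$.

*The factor $1/2$.* A Haar random unit vector $v$ satisfies $|\langle i_\theta|v\rangle|^2>\epsilon$ with probability at most $e^{-\epsilon(d-1)}$. By the union bound, some $v$ has all $d(d+1)$ squared overlaps at most $3\ln d/(d-1)$.

Take $\rho=(\mathbb 1-|v\rangle\langle v|)/(d-1)$. Then $f_{i\theta}\to0$ uniformly, so $\varphi(f_{i\theta})=(\frac12+o(1))f_{i\theta}^2$. Equation (2) gives $\frac1d\sum_{i,\theta}f_{i\theta}^2=1/(d-1)$, while $I=\ln\frac d{d-1}$. Thus $\sum_\theta I_\theta/I\to1/2$.

*The one-bit window.* For $1\le k\le d$, let $\rho$ be maximally mixed on the antisymmetric space $\Lambda^k\mathbb C^d\subset\mathbb C^d\otimes\Lambda^{k-1}\mathbb C^d$, with $B=\Lambda^{k-1}\mathbb C^d$. Then $\rho_B$ is maximally mixed. In any basis the outcomes are uniform, and outcome $v$ leaves $B$ maximally mixed on $\Lambda^{k-1}(v^\perp)$. Therefore

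$$S(\tau|B)=\ln\frac{d\binom{d-1}{k-1}}{\binom d{k-1}}=\ln(d-k+1),\qquad Q=\ln\frac{d+1}{1+\binom d{k-1}/\binom dk}=\ln(d-k+1).$$

So the first inequality of (6) is attained. The last is attained by any pure product state.

For odd $d$ and $k=(d+1)/2$, this antisymmetric state has the same spectra of $\rho_{AB}$ and $\rho_B$ as $|1_1\rangle\langle1_1|\otimes\rho_B$. Their mean uncertainties are $\ln\frac{d+1}2$ and $\frac d{d+1}\ln d$. The difference tends to $\ln2$.

## CONCLUSION

The conservation of quadratic uncertainty has two counterparts for the von Neumann entropy. The total information over a complete set of MUBs loses less than two bits, and the mean uncertainty is fixed to within one bit by a local-unitary invariant. Both statements allow an arbitrary quantum memory.

The second constant is optimal. For the first, the optimal value is one nat when $\rho_{AB}$ commutes with $\mathbb 1_A\otimes\rho_B$. For general states we have shown only that it lies between $1$ and $2-\ln2\approx1.31$ nats.

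## MATERIALS AND METHODS

### Proof of the theorems

Equation (2) expresses orthogonality, and so it controls only quadratic quantities. To reach the entropy, we bound each $I_\theta$ from below by an integral of quadratic optimization problems with a one-sided cutoff. At each cutoff, one test operator for $\rho$ splits into admissible tests for all $d+1$ measured states, and their quadratic costs add. The idea is modelled on classical $L^1$–$L^2$ interpolation and the von Bahr–Esseen inequality [13].

### Integral formula for the relative entropy

Let $\omega$ be a state and $\sigma$ an invertible state. Write $X_+$ for the positive part of $X$, and for $z\ge0$ define

$$h_+^\omega(z)=\mathrm{Tr}\big(\omega-(1+z)\sigma\big)_+,\qquad h_-^\omega(z)=\mathrm{Tr}\big((1-z)\sigma-\omega\big)_+ .$$

Frenkel's formula [14], in the form given by Hirche and Tomamichel [15], is

$$D(\omega\|\sigma)=\int_1^\infty\Big[\frac{\mathrm{Tr}(\omega-\gamma\sigma)_+}{\gamma}+\frac{\mathrm{Tr}(\sigma-\gamma\omega)_+}{\gamma^2}\Big]d\gamma .$$

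Substituting $\gamma=1+z$ in the first term and $\gamma=1/(1-z)$ in the second gives

$$D(\omega\|\sigma)=\int_0^\infty\frac{h_+^\omega(z)}{1+z}\,dz+\int_0^1\frac{h_-^\omega(z)}{1-z}\,dz. \tag{8}$$

---

# Supplementary Materials

## I. Proof of the theorems

### A. Mutually unbiased bases as orthogonal projections

With $P_{i\theta}=|i_\theta\rangle\langle i_\theta|\otimes\mathbb 1_B$, define

$$\mathcal E_\theta(X)=\sum_iP_{i\theta}XP_{i\theta},\qquad \mathcal E_0(X)=\frac{\mathbb 1_A}d\otimes\mathrm{Tr}_AX,\qquad \mathcal F_\theta=\mathcal E_\theta-\mathcal E_0 .$$

The maps $\mathcal E_\theta$ and $\mathcal E_0$ are positive and unital, and they are orthogonal projections for the Hilbert–Schmidt inner product. They satisfy $\mathcal E_\theta\mathcal E_0=\mathcal E_0\mathcal E_\theta=\mathcal E_0$. Unbiasedness gives $\mathcal E_\theta\mathcal E_\tau=\mathcal E_0$ for $\theta\ne\tau$.

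The $\mathcal F_\theta$ are therefore mutually orthogonal projections, each of rank $(d-1)(\dim B)^2$. Counting dimensions gives the standard identity

$$\sum_{\theta=1}^{d+1}\mathcal F_\theta=\mathrm{id}-\mathcal E_0. \tag{S1}$$

**Proposition 1.** *For every Hermitian $X$,*

$$\sum_\theta\mathrm{Tr}[(\rho_{\theta B}-\sigma)\mathcal F_\theta X]=\mathrm{Tr}[(\rho-\sigma)X],\qquad \sum_\theta\mathrm{Tr}[\sigma(\mathcal F_\theta X)^2]\le\mathrm{Tr}[\sigma X^2].$$

*Proof.* By (S1), every operator $Z$ satisfies

$$\sum_\theta\mathrm{Tr}[(\mathcal F_\theta Z)(\mathcal F_\theta X)]=\mathrm{Tr}[ZX]-\mathrm{Tr}[(\mathcal E_0Z)(\mathcal E_0X)].$$

The choice $Z=\rho$ gives the first claim. For the second, take $Z=\sigma X$. Since $\sigma$ acts trivially on $A$, all the maps commute with multiplication by $\sigma$. The sum thus equals $\mathrm{Tr}[\sigma X^2]-\mathrm{Tr}[\sigma(\mathcal E_0X)^2]$. ∎

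### B. A truncated quadratic functional

For a state $\omega$ and $m>0$, define

$$K_m(\omega)=\sup\Big\{\mathrm{Tr}[(\omega-\sigma)Y]-\tfrac12\mathrm{Tr}[\sigma Y^2]\ :\ Y=Y^\dagger,\ Y\le m\mathbb 1\Big\}.$$

This is nonnegative and nondecreasing in $m$.

**Proposition 2.** *For every state $\omega$,*

$$\int_0^\infty K_m(\omega)\frac{dm}{(1+m)^2}\le D(\omega\|\sigma).$$

*Proof.* Let $Y\le m\mathbb 1$. For $z>0$, let $\Pi_z^+$ and $\Pi_z^-$ be the spectral projectors of $Y$ for $(z,\infty)$ and $(-\infty,-z)$. Then

$$Y=\int_0^m\Pi_z^+dz-\int_0^\infty\Pi_z^-dz,\qquad \tfrac12Y^2=\int_0^mz\,\Pi_z^+dz+\int_0^\infty z\,\Pi_z^-dz .$$

The expression inside the supremum therefore equals

$$\int_0^m\mathrm{Tr}\big[(\omega-(1+z)\sigma)\Pi_z^+\big]dz+\int_0^\infty\mathrm{Tr}\big[((1-z)\sigma-\omega)\Pi_z^-\big]dz. \tag{S2}$$

For Hermitian $H$ and any projector $\Pi$ we have $\mathrm{Tr}[H\Pi]\le\mathrm{Tr}H_+$. Also $h_-^\omega(z)=0$ for $z\ge1$. Hence

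$$K_m(\omega)\le\int_0^mh_+^\omega(z)\,dz+\int_0^1h_-^\omega(z)\,dz.$$

Now integrate over $m$, using $\int_z^\infty(1+m)^{-2}dm=(1+z)^{-1}$. The right side becomes

$$\int_0^\infty\frac{h_+^\omega(z)}{1+z}\,dz+\int_0^1h_-^\omega(z)\,dz,$$

which is at most $D(\omega\|\sigma)$ by (8). ∎

**Proposition 3.** *Let $(X_m)_{m>0}$ be a measurable family of Hermitian operators with $X_m\le m\mathbb 1$ and $\mathcal E_0X_m\ge0$. Then*

$$\sum_\theta I_\theta\ \ge\ \int_0^\infty\Big(\mathrm{Tr}[(\rho-\sigma)X_m]-\tfrac12\mathrm{Tr}[\sigma X_m^2]\Big)\frac{dm}{(1+m)^2}. \tag{S3}$$

*Proof.* We have $\mathcal F_\theta X_m\le\mathcal E_\theta X_m\le m\mathbb 1$, so $\mathcal F_\theta X_m$ is admissible in $K_m(\rho_{\theta B})$. By Proposition 1, $\sum_\theta K_m(\rho_{\theta B})$ is at least the bracket in (S3). Integrate, and apply Proposition 2 to each $\rho_{\theta B}$. ∎

### C. Total information and the uncertainty triangle

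We now prove Theorem 1. Write $h_\pm=h_\pm^\rho$ and $T=\frac12\|\rho-\sigma\|_1\le1$. The map $H\mapsto\mathrm{Tr}H_+$ is monotone, and $(1-z)\sigma-\rho\le(1-z)(\sigma-\rho)$. Therefore

$$h_+(z)\le T\quad(z\ge0),\qquad h_-(z)\le(1-z)T\quad(0\le z\le1). \tag{S4}$$

Let $X_m$ be $m$ times the projector onto the positive eigenspace of $\rho-(1+m/2)\sigma$. Then $0\le X_m\le m\mathbb 1$, and the bracket in (S3) equals $m\,h_+(m/2)$. Setting $m=2z$ gives

$$\sum_\theta I_\theta\ge\int_0^\infty\frac{4z}{(1+2z)^2}\,h_+(z)\,dz .$$

The difference between the kernel of $h_+$ in (8) and this kernel is

$$\frac1{1+z}-\frac2{1+2z}+\frac2{(1+2z)^2}=\frac1{(1+z)(1+2z)^2}.$$

It is positive, and its integral over $[0,\infty)$ is $1-\ln2$. By (8) and (S4),

$$I-\sum_\theta I_\theta\le(1-\ln2)T+T=CT\le C .$$

This proves (3), which can be rewritten as

$$U\le d\ln d+s+C. \tag{S5}$$

For the other branch of (4), purify $\rho_{AB}$ by a system $R$ and use the standard duality for rank-one measurements [16]. Given an outcome, the state of $BR$ is pure, so $S(\rho_{\theta B})=S(\rho_{\theta R})$. Consequently

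$$S(\theta|B)=S(\theta|R)+s,\qquad S(A|R)=-s.$$

Applying (S5) to $\rho_{AR}$ yields

$$U\le(d\ln d-s+C)+(d+1)s=d\ln d+ds+C .$$

Finally, suppose $\rho$ commutes with $\sigma$. Put $f=\sigma^{-1}\rho-\mathbb 1$ and $X_m=\min\{f_+,m\}$. For $0<z<m$, the projector $\Pi_z^+$ of $X_m$ is exactly the projector onto the positive eigenspace of $\rho-(1+z)\sigma$, and $\Pi_z^-=0$. By (S2), the bracket in (S3) equals $\int_0^mh_+(z)\,dz$. Hence

$$\sum_\theta I_\theta\ge\int_0^\infty\frac{h_+(z)}{1+z}\,dz\ge I-T\ge I-1 .\qquad∎$$

### D. The relation without quantum memory

We next prove Theorem 2. Put

$$g(x)=\frac{\varphi(x)}x=\int_0^1\ln(1+tx)\,dt .$$

This function is concave on $[-1,\infty)$, with $g(-1)=-1$. Moreover,

$$\psi(y)=g(e^y-1)=\int_0^1\ln(1-t+te^y)\,dt$$

is increasing and convex, with $\psi(0)=0$ and $\psi'(0)=1/2$. Thus $\psi(y)\ge y/2$. The bound $\psi(y)\ge y-1$ for $y\ge0$ is immediate from the definition.

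Let $B$ be trivial, and let $F$ be a uniformly chosen eigenvalue of $d\rho-\mathbb 1$. Then $F\ge-1$, $\mathbb EF=0$ and $I=\mathbb E\varphi(F)$.

A finitely supported law of mean zero is a mixture of the point mass at $0$ and of two-point laws of mean zero. To see this, choose one positive and one negative atom, subtract the largest possible multiple of the mean-zero law on that pair, and repeat.

Let the random variable $J$ label the component of this mixture. Component $j$ has weight $\lambda_j$ and support $\{-b_j,a_j\}$, where $a_j>0$ and $0<b_j\le1$. Its second moment is $a_jb_j$. The point mass at $0$ contributes nothing to the sums below.

Set $\alpha_j=\min\{1,m/a_j\}$, with $\alpha=0$ for the point mass, and define

$$x_m(y)=\mathbb E[\alpha_JF\mid F=y],\qquad X_m=x_m(d\rho-\mathbb 1).$$

Since $\alpha_JF\le m$ and $\mathbb E[\alpha_JF]=0$, we have $X_m\le m\mathbb 1$ and $\mathcal E_0X_m=0$. Conditioning does not increase second moments, so the bracket in (S3) is at least

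$$\sum_j\lambda_ja_jb_j\Big(\alpha_j-\frac{\alpha_j^2}2\Big)=\sum_j\lambda_j\frac{b_j}{a_j}\int_0^m(a_j-z)_+\,dz .$$

Using $\int_0^a\frac{a-z}{1+z}dz=\varphi(a)$, Proposition 3 gives

$$\sum_\theta I_\theta\ge\sum_j\lambda_j\,b_j\,g(a_j). \tag{S6}$$

On the other hand, $I=\sum_j\lambda_j\ell_j$, where

$$\ell_j=\mathbb E[\varphi(F)\mid J=j]=a_jb_j\,\frac{g(a_j)-g(-b_j)}{a_j+b_j}\le a_jb_j\,\frac{g(a_j)-g(-1)}{a_j+1}=b_j\ln(1+a_j).$$

The inequality compares two chords of the concave function $g$. Since $\psi$ is increasing and convex with $\psi(0)=0$,

$$\psi(\ell_j)\le b_j\,\psi\big(\ln(1+a_j)\big)=b_j\,g(a_j).$$

Jensen's inequality and (S6) now give $\psi(I)\le\sum_\theta I_\theta$.

If $B$ is classical, $I$ and each $I_\theta$ are averages over the value of $B$. One more application of Jensen's inequality completes the proof. ∎

### E. Conservation of the mean uncertainty

It remains to prove Theorem 3 and (7). Let $W=\rho+\mathbb 1_A\otimes\rho_B$, which is invertible. Applying (S1) to $\rho$ gives $\sum_\theta\rho_{\theta B}=W$. For $\epsilon>0$, operator concavity of the logarithm yields

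$$\frac1{d+1}\sum_\theta\ln(\rho_{\theta B}+\epsilon\mathbb 1)\le\ln\Big(\frac W{d+1}+\epsilon\mathbb 1\Big).$$

The $\theta$-th logarithm is fixed by $\mathcal E_\theta$, so it has the same expectation in $\rho$ as in $\rho_{\theta B}$. Taking expectations in $\rho$ and letting $\epsilon\to0$, we obtain

$$\frac1{d+1}\sum_\theta S(\rho_{\theta B})\ge\ln(d+1)-\mathrm{Tr}[\rho\ln W].$$

This is the first inequality of (6). The second is trivial.

For any basis $\tau$, the state $\rho_{\tau B}$ is the average of $Z^k\rho Z^{-k}$ over $k=0,\dots,d-1$, where $Z=\sum_je^{2\pi ij/d}|j_\tau\rangle\langle j_\tau|$. This gives the pinching inequality $\rho\le d\rho_{\tau B}$. Thus $W\le2d\,\eta$, where $\eta=(\rho_{\tau B}+\sigma)/2$ is an invertible state fixed by $\mathcal E_\tau$. Operator monotonicity of the logarithm and $D(\rho_{\tau B}\|\eta)\ge0$ give

$$\mathrm{Tr}[\rho\ln W]\le\ln(2d)+\mathrm{Tr}[\rho_{\tau B}\ln\eta]\le\ln(2d)-S(\rho_{\tau B}).$$

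This is the last inequality of (6).

For (7), put $V=\mathbb 1_A\otimes\rho_B$ and let $L$ be the derivative of the operator logarithm at $V$, so that $L(V)=\mathbb 1$. By concavity, the logarithm lies below its tangent at $(1+q)V$:

$$\ln W\le\ln(1+q)\,\mathbb 1+\ln V+\frac{L(\rho)-q\mathbb 1}{1+q}.$$

Work in an eigenbasis of $V$, with eigenvalues $v_j$. The logarithmic mean dominates the geometric mean, so

$$\mathrm{Tr}[\rho L(\rho)]=\sum_{j,k}|\rho_{jk}|^2\,\frac{\ln v_j-\ln v_k}{v_j-v_k}\le\sum_{j,k}\frac{|\rho_{jk}|^2}{\sqrt{v_jv_k}}=q,$$

where the quotient means $1/v_j$ when $v_j=v_k$. Hence $\mathrm{Tr}[\rho\ln W]+S(\rho_B)\le\ln(1+q)$, which is (7). ∎

*Remark 1.* The use of operator concavity in this subsection follows a known argument from privacy amplification and covering problems [17,18]. The additions here are the matching upper bound and the optimality of the one-bit window. Fermionic examples play a similar extremal role for noncommutative Khintchine inequalities [19].

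*Remark 2.* Bases with weights $w_\theta>0$ summing to $d+1$ form a weighted 2-design exactly when $\sum_\theta w_\theta\mathcal E_\theta(X)=X+\mathbb 1_A\otimes\mathrm{Tr}_AX$ for all $X$. This is the weighted form of (S1). After (S1), the proofs never use unbiasedness again, so they apply unchanged to such families.

## References

[1] M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner, Nat. Phys. **6**, 659 (2010).

[2] I. D. Ivanović, J. Phys. A **25**, L363 (1992).

[3] Č. Brukner and A. Zeilinger, Phys. Rev. Lett. **83**, 3354 (1999).

[4] H. Wang, Z. Ma, S. Wu et al., *Uncertainty conservation relations: theory and experiment*, arXiv:1711.01384.

[5] M. Berta, P. J. Coles and S. Wehner, Phys. Rev. A **90**, 062127 (2014); arXiv:1302.5902.

[6] K. Wang, N. Wu and F. Song, arXiv:1807.01047.

[7] Č. Brukner and A. Zeilinger, Phys. Rev. A **63**, 022113 (2001).

[8] C. G. Timpson, arXiv:quant-ph/0112178.

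[9] J. Sánchez-Ruiz, Phys. Lett. A **173**, 233 (1993); **201**, 125 (1995).

[10] Q.-H. Zhang, C. Xu, J.-F. Wu and S.-M. Fei, arXiv:2604.03990.

[11] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[12] A. Roy and A. J. Scott, J. Math. Phys. **48**, 072110 (2007).

[13] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[14] P. E. Frenkel, Quantum **7**, 1102 (2023).

[15] C. Hirche and M. Tomamichel, Commun. Math. Phys. **405**, 208 (2024).

[16] P. J. Coles, L. Yu, V. Gheorghiu and R. B. Griffiths, Phys. Rev. A **83**, 062338 (2011).

[17] J. M. Renes, arXiv:2407.11118.

[18] H.-C. Cheng, L. Gao, C. Hirche, H.-W. Huang and P.-C. Liu, arXiv:2507.07961.

[19] U. Haagerup and M. Musat, J. Funct. Anal. **250**, 588 (2007).
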